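\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Vol}{{\rm Vol}(V)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\journal{***}

\begin{document}

\begin{frontmatter}
\title{The number of solutions of the Kazdan-Warner equation on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Kazdan-Warner equation $\Delta u=c-he^u$ on a connected finite graph, where $h\not\equiv0$ is positive
at exactly $p$ vertices. We prove that it has at most $2^p-1$ solutions if $c\geq0$, and at most $2^p$ solutions
if $c<0$. These bounds are attained on every graph, for every $c$ and every sign pattern of a sign-changing $h$.
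They come from an exact count of the complex solutions with $|\im u|<\pi$. We also give a variational formula for
the critical constant $c_-(h)$ of Grigor'yan, Lin and Yang, and show that the solution at $c=c_-(h)$ is unique.
\end{abstract}

\begin{keyword}
Kazdan-Warner equation on graph\sep Number of solutions\sep Degree of holomorphic maps

\MSC[2020] 35R02; 35J61; 47H11
\end{keyword}

\end{frontmatter}

\section{Introduction}

The problem of prescribing the Gaussian curvature of a closed surface within a conformal class led Kazdan and
Warner \cite{KW} to the equation
\begin{equation}\label{KW0}\Delta u=c-he^u,\end{equation}
in which the constant $c$ and the function $h$ are given. On a surface this equation may have infinitely many
solutions, as it does on the round sphere when $c=h=2$. Grigor'yan, Lin and Yang \cite{GLY} began its study on
finite graphs. We recall what is known for a connected finite graph and a function $h\not\equiv0$ with average
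$\overline h$.\\

{\it Case 1. $c>0$.} A solution exists exactly when $\max h>0$ \cite{GLY}. Sun and Wang \cite{SW} proved that the
solutions then form a bounded set, of Brouwer degree $-1$. They also obtained uniqueness for $h\equiv1$ and small $c$.

{\it Case 2. $c=0$.} A solution exists exactly when $\overline h<0<\max h$ \cite{GLY}. The degree is again $-1$
\cite{SW}.

{\it Case 3. $c<0$.} One must have $\overline h<0$, and then a constant $c_-(h)\in[-\infty,0)$ separates the
solvable range $c_-(h)<c<0$ from the unsolvable range $c<c_-(h)$ \cite{GLY}. If $h\leq0$, then $c_-(h)=-\infty$ and
the solution is unique \cite{GLY,SW}. If $h$ changes sign, then $c_-(h)$ is finite, there is at least one solution
for $c=c_-(h)$, and there are at least two for $c_-(h)<c<0$; see Ge \cite{Ge}, Liu-Yang \cite{LY} and Sun-Wang
\cite{SW}.\\

This existence theory has been carried over to canonically compactifiable graphs by Keller-Schwarz \cite{KS}, to
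general exponential nonlinearities by Hua-Sun-Wang \cite{HSW}, and to Neumann conditions by Ma-Yuan \cite{MY}.
It provides one or two solutions. Since the Brouwer degree counts solutions with signs, it does not tell how many
there can be. The general theory of Khovanskii \cite{Kh} bounds the number of nondegenerate solutions on a graph
with $n$ vertices by $2^{O(n^2)}$.\\

In this paper we find the largest possible number of solutions in all three cases. It depends only on the number
$p$ of vertices at which $h>0$, and neither on the size of the graph nor on its weights. In {\it Case 1} there are
at most $2^p-1$ solutions, and exactly $2^p-1$ once $c$ exceeds an explicit constant. In {\it Case 2} there are at
most $2^p-1$ solutions, and in {\it Case 3} at most $2^p$; these bounds are attained as well. No nondegeneracy is
assumed. In {\it Case 3} we also determine $c_-(h)$, and the exact number of solutions for $c$ at or near $c_-(h)$.

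The main observation is that the equation should be solved in the complex strip $|\im u|<\pi$. The imaginary part
of $he^u$ vanishes where $\im u=\pm\pi$, so the maximum principle for $\im u$ keeps solutions from entering or
leaving the strip while the equation is deformed. Inside the strip every solution counts positively, and the total
can be read off from a decoupled system.

Several ingredients are classical. The use of the degree of a complexified map to bound the number of real
solutions goes back at least to Cronin \cite{Cr}. Our lower bounds are close in spirit to the work of Teles-Tomei
\cite{TT}, who found $2^n$ solutions of finite difference equations with certain convex nonlinearities and large
forcing. Near $c_-(h)$ we use the turning point argument of Crandall-Rabinowitz \cite{CR}.\\

Section \ref{sec-main} fixes the notation and states the results. Section \ref{sec-pre} contains the compactness
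lemmas, the count for a perturbed equation, and a construction of real solutions. Sections
\ref{sec-pos}-\ref{sec-neg} treat the cases $c>0$, $c=0$ and $c<0$ in turn. In Section \ref{sec-ext} we apply the
method to the Dirichlet problem and to Gaussian mixtures.

\section{Settings and main results}\label{sec-main}

Throughout, $G=(V,E)$ is a connected finite graph with at least two vertices, with edge weights $w_{xy}=w_{yx}>0$
and a measure $\mu:V\to(0,\infty)$. As in \cite{GLY}, we put
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),$$
$$\Gamma(u,v)(x)=\frac1{2\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x))(v(y)-v(x)),$$
and $|\nabla u|^2=\Gamma(u,u)$ for real $u$. We write $\int_Vu\,d\mu=\sum_x\mu(x)u(x)$, $\Vol=\sum_x\mu(x)$ and
$\|u\|=\max_V|u|$. A bar always denotes the average $\overline u=\Vol^{-1}\int_Vu\,d\mu$, and never complex
conjugation. Recall that $\int_Vv\Delta u\,d\mu=-\int_V\Gamma(u,v)\,d\mu$, and that $\Delta$ is invertible on the
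functions of average zero. Set
$$D=\max_{x\in V}\frac1{\mu(x)}\sum_{y\sim x}w_{xy}.$$

Given $c\in\R$ and $h:V\to\R$, we study
\begin{equation}\label{KW}\Delta u=c-he^u\quad{\rm in}\quad V.\end{equation}
Let
$$P=\{x\in V:h(x)>0\},\qquad p=\#P.$$
A {\it solution} is always real valued. A {\it complex solution} is a function satisfying (\ref{KW}) and lying in
the strip
$$\cS=\{u:V\to\CC\ :\ |\im u(x)|<\pi\ \ \hbox{for all }x\in V\}.$$
Thus every solution is a complex solution. The {\it multiplicity} of an isolated zero of a holomorphic map
$\CC^V\to\CC^V$, such as $u\mapsto-\Delta u+c-he^u$, is its local Brouwer degree. It is a positive integer.

For $h\not\equiv0$, the hypotheses on $h$ in the next three theorems are necessary for a solution to exist
\cite{GLY}. So these theorems cover every solvable equation with $h\not\equiv0$.

\begin{theorem}\label{T1}
Let $c>0$, and let $h$ be positive somewhere.\\
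$(i)$ Counted with multiplicity, (\ref{KW}) has exactly $2^p-1$ complex solutions. It has at least one and at most
$2^p-1$ solutions.\\
$(ii)$ It has exactly $2^p-1$ solutions if
\begin{equation}\label{large}c>2D\log\frac{6\,\Vol\,\|h\|}{\min_{x\in P}\mu(x)h(x)}.\end{equation}
\end{theorem}

In particular, the solution is unique for every $c>0$ if and only if $p=1$.

\begin{theorem}\label{T2}
Let $c=0$, and let $h$ change sign with $\overline h<0$. Counted with multiplicity, (\ref{KW}) has exactly $2^p-1$
complex solutions. It has at least one and at most $2^p-1$ solutions.
\end{theorem}

\begin{theorem}\label{T3}
Let $c<0$ and $\overline h<0$. Counted with multiplicity, (\ref{KW}) has exactly $2^p$ complex solutions. It has at
most $2^p$ solutions.
\end{theorem}

For sign-changing $h$ the bounds cannot be lowered, even if the graph, the constant $c$ and the sign of $h$ at each
vertex are all prescribed.

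\begin{theorem}\label{T4}
Let $c\in\R$, and let $h$ change sign. There is a function $\widetilde h$ of negative average, with
$0<\widetilde h\leq h$ on $P$ and $\widetilde h=h$ on $V\setminus P$, such that $\Delta u=c-\widetilde he^u$ has
exactly $2^p-1$ solutions if $c\geq0$, and exactly $2^p$ solutions if $c<0$.
\end{theorem}

Our last main result concerns the critical constant. For $\phi:V\to(0,\infty)$, define a number $c_\phi$ and a
function $v_\phi$ by
$$c_\phi=-\frac1{\Vol}\int_V\frac{\Delta\phi}{\phi}\,d\mu,\qquad
\Delta v_\phi=c_\phi+\frac{\Delta\phi}{\phi},\qquad\overline{v_\phi}=0.$$
Neither of them involves $h$.

\begin{theorem}\label{T5}
Let $h$ change sign with $\overline h<0$.\\
$(i)$ The critical constant is given by
\begin{equation}\label{formula}
c_-(h)=\max\left\{c_\phi\ :\ \phi>0,\ \int_Vh\phi e^{v_\phi}d\mu\geq0\right\}.
\end{equation}
$(ii)$ For $c=c_-(h)$, the equation (\ref{KW}) has exactly one solution.\\
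$(iii)$ There is $c_1\in(c_-(h),0]$ such that (\ref{KW}) has exactly two solutions for $c_-(h)<c<c_1$. If $p=1$, one
can take $c_1=0$.
\end{theorem}

\section{Preliminaries}\label{sec-pre}

We use the following standard facts. The finiteness statement is the theorem that a compact analytic subset of
$\CC^n$ is finite \cite[Chapter 14]{Ru}. The rest is the positivity of the local degree of a holomorphic map,
together with the additivity and the homotopy invariance of the Brouwer degree; see \cite{Ll,Ra}.

\begin{lemma}\label{degree}
Let $F_t:\CC^n\to\CC^n$ be holomorphic maps, where $t$ runs over a compact interval and $F_t(u)$ is continuous in
$(t,u)$. Let $U\subset\CC^n$ be open, and suppose that all zeros in $U$ of all the $F_t$ lie in one compact subset
of $U$. Then each $F_t$ has finitely many zeros in $U$. Each zero has multiplicity at least one, and exactly one if
the derivative there is invertible. The sum of the multiplicities is independent of $t$.
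\end{lemma}

Since $e^a(b-a)<e^b-e^a$ for real numbers $a\neq b$, every $\eta:V\to\R$ satisfies
\begin{equation}\label{convex}e^\eta\Delta\eta\leq\Delta e^\eta,\end{equation}
with equality at all vertices only if $\eta$ is constant. Taking $\eta=\log\phi$ and $\eta=-a$, we obtain
\begin{equation}\label{two}
\int_V\frac{\Delta\phi}\phi\,d\mu\geq0\quad(\phi:V\to(0,\infty)),\qquad
\int_Ve^{-a}\Delta a\,d\mu\geq0\quad(a:V\to\R).
\end{equation}

In the rest of this section $h\not\equiv0$ is fixed. For $0\leq s\leq1$ and $c\in\R$, define
$$F_{s,c}:\CC^V\to\CC^V,\qquad F_{s,c}(u)=-(1-s)\Delta u+su+c-he^u.$$
Let $\cN(s,c)$ be the number of zeros of $F_{s,c}$ in $\cS$, counted with multiplicity, whenever there are finitely
many. Our aim is to compute $\cN(0,c)$. The map $F_{s,c}$ commutes with complex conjugation, so its nonreal zeros
come in pairs of equal multiplicity. Hence there is a real zero whenever $\cN(s,c)$ is odd.

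A sequence of zeros can leave $\cS$ through infinity or through $\partial\cS$. The next two lemmas describe these
possibilities. In both of them
\begin{equation}\label{seq}
(s_j,c_j)\to(s,c)\ \hbox{ in }\ [0,1]\times\R,\qquad u_j\in\cS,\qquad F_{s_j,c_j}(u_j)=0.
\end{equation}

\begin{lemma}\label{infinity}
Assume (\ref{seq}) and $M_j=\|u_j\|\to\infty$. Then $s=0$, $u_j/M_j\to-1$ on $V$, and $s_jM_j\to c$. In particular
$c\geq0$.
\end{lemma}

{\it Proof.} Let $v$ be the limit of a subsequence of $u_j/M_j$. Then $\|v\|=1$, and $v$ is real because $\im u_j$
is bounded. Along this subsequence the equation gives
$$\frac{he^{u_j}}{M_j}\to m:=-(1-s)\Delta v+sv.$$
If $h(x)\neq0$, then $v(x)\leq0$, for otherwise the left side would be unbounded at $x$. If $h(x)=0$ or $v(x)<0$,
then $m(x)=0$. Therefore $mv\equiv0$, and
\begin{equation}\label{energy}
0=\int_Vmv\,d\mu=(1-s)\int_V|\nabla v|^2d\mu+s\int_Vv^2d\mu.
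\end{equation}
It follows that $s=0$ and that $v$ is constant. As $h\not\equiv0$, we have $v\leq0$ somewhere, so $v\equiv-1$. Thus
the whole sequence $u_j/M_j$ tends to $-1$, and $e^{u_j}\to0$. Averaging the equation, we get
$s_j\overline{u_j}+c_j\to0$. Since $\overline{u_j}/M_j\to-1$, this means that $s_jM_j\to c$. $\hfill\Box$

\begin{lemma}\label{boundary}
Assume (\ref{seq}) and $u_j\to u\in\partial\cS$. Then $s=0$, $c\leq0$ and $\overline h\geq0$.
\end{lemma}

{\it Proof.} Write $u=a+ib$ and $u_j=a_j+ib_j$. After conjugating if necessary, we may assume that $\max_Vb=\pi$.
The imaginary part of $F_{s,c}(u)=0$ is
$$-(1-s)\Delta b+sb=he^a\sin b.$$
At a vertex $x$ with $b(x)=\pi$, the right side vanishes and both terms on the left are nonnegative. Hence $s=0$
and $\Delta b(x)=0$, so that $b=\pi$ at all neighbours of $x$. By connectedness $b\equiv\pi$, and therefore
\begin{equation}\label{minus}\Delta a=c+he^a.\end{equation}
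Put $\phi_j=\pi-b_j$. Then $\phi_j>0$, $\phi_j\to0$, and
$$(1-s_j)\Delta\phi_j+s_jb_j=he^{a_j}\sin\phi_j.$$
We divide by $\phi_j$, integrate, and use (\ref{two}). This shows that
\begin{equation}\label{sine}
\int_Vhe^{a_j}\frac{\sin\phi_j}{\phi_j}\,d\mu\geq0\qquad\hbox{whenever }b_j\geq0\hbox{ on }V.
\end{equation}
In the limit $\int_Vhe^ad\mu\geq0$, so integration of (\ref{minus}) gives $c\leq0$. Finally, by (\ref{minus}) and
(\ref{two}),
$$\int_Vh\,d\mu=\int_Ve^{-a}\Delta a\,d\mu-c\int_Ve^{-a}d\mu\geq0.$$
This proves the lemma. $\hfill\Box$\\

We can now count the zeros of the perturbed maps.

\begin{lemma}\label{count}
For all $0<s\leq1$ and $c\in\R$, we have $\cN(s,c)=2^p$.
\end{lemma}

{\it Proof.} Let $(s,c)$ run over a compact segment in $(0,1]\times\R$. The corresponding zeros in $\cS$ form a
bounded set by Lemma \ref{infinity}, and this set has no limit point on $\partial\cS$ by Lemma \ref{boundary}. By
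Lemma \ref{degree}, $\cN$ is finite and constant on $(0,1]\times\R$.

We compute it for $s=1$ and for a constant $c$ such that $c>1+\log h(x)$ for all $x\in P$. The system then splits
into the scalar equations
\begin{equation}\label{scalar}z+c=h(x)e^z,\qquad|\im z|<\pi.\end{equation}
Suppose that $z=a+ib$ is a root with $b\neq0$. Then
$$h(x)e^a=\frac b{\sin b}>1,\qquad a+c=b\cot b<1.$$
So $x\in P$ and $c<1-a<1+\log h(x)$, contrary to the choice of $c$. Hence all roots are real. If $h(x)\leq0$, there
is exactly one real root, and it is simple. If $h(x)>0$, the strictly convex function $h(x)e^z-z-c$ tends to
$+\infty$ at both ends of $\R$ and has minimum $1+\log h(x)-c<0$. So there are exactly two real roots, both simple.
Thus $F_{1,c}$ has $2^p$ zeros in $\cS$, and its derivative is invertible at each of them. $\hfill\Box$\\

The last lemma produces real solutions. For a nonempty set $A\subset V$, let $\tau_A$ be the function with
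$$\tau_A=0\ \hbox{ on }A,\qquad-\Delta\tau_A=1\ \hbox{ on }V\setminus A.$$
By the maximum principle, $\tau_A$ exists, is unique, and is positive on $V\setminus A$. In particular
$\Delta\tau_A\geq0$ on $A$. Thus $1+\Delta\tau_A$ is nonnegative and has integral $\Vol$, whence
\begin{equation}\label{tau}0\leq1+\Delta\tau_A(x)\leq\frac{\Vol}{\mu(x)}\qquad(x\in V).\end{equation}

\begin{lemma}\label{many}
Let $p\geq1$, $c\in\R$ and $F=F_{0,c}$. Suppose that a function $\theta:V\to\R$ and constants $r,K>0$ satisfy\\
$(a)$ $F(\theta)>Dr$ on $P$, and $F(\theta+r)\geq0$ on $V\setminus P$;\\
$(b)$ $-\Delta\theta+c+|h|e^\theta\leq K$ on $V$;\\
$(c)$ $\mu he^{\theta+r}\geq2K\,\Vol$ on $P$.\\
Then (\ref{KW}) has at least $2^p-1$ solutions, and at least $2^p$ solutions if $c<0$.
\end{lemma}

{\it Proof.} Note that $K>Dr$ by $(a)$ and $(b)$. Fix a nonempty set $A\subset P$. Put $\alpha=\theta-K\tau_A$, and
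let $\beta=\theta$ on $P\setminus A$ and $\beta=\theta+r$ elsewhere. We determine the sign of $F(u)(x)$ on the
faces $u(x)=\alpha(x)$ and $u(x)=\beta(x)$ of the box
$$Q=\{u\in\R^V:\alpha\leq u\leq\beta\}.$$
Observe that $F(u)(x)$ is nonincreasing in $u(y)$ for each $y\neq x$, and that $\alpha\leq u\leq\theta+r$ for
$u\in Q$.

If $x\in P$ and $u(x)=\theta(x)$, then
\begin{equation}\label{f1}F(u)(x)\geq F(\theta)(x)-Dr>0.\end{equation}
If $x\notin P$ and $u(x)=\beta(x)$, then
\begin{equation}\label{f2}F(u)(x)\geq F(\theta+r)(x)\geq0.\end{equation}
If $x\notin A$ and $u(x)=\alpha(x)$, then by $(b)$ and $\alpha\leq\theta$,
\begin{equation}\label{f3}
F(u)(x)\leq F(\alpha)(x)\leq-\Delta\theta(x)-K+c+|h(x)|e^{\theta(x)}\leq0.
\end{equation}
If $x\in A$ and $u(x)=\beta(x)=\alpha(x)+r$, then by $(b)$, (\ref{tau}) and $(c)$,
\begin{align}
F(u)(x)&\leq Dr-\Delta\alpha(x)+c-h(x)e^{\theta(x)+r}\nonumber\\
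&\leq K+K(1+\Delta\tau_A(x))-h(x)e^{\theta(x)+r}\leq0.\label{f4}
\end{align}
So for each $x$, the component $F(u)(x)$ is nonnegative on one of the two faces and nonpositive on the other. By
the Poincar\'e-Miranda theorem \cite{Mi}, $F$ has a zero $u_A\in Q$. In view of (\ref{f1}), $u_A\neq\theta$ at every
vertex of $P$. Hence
\begin{equation}\label{label}\{x\in P:u_A(x)>\theta(x)\}=A,\end{equation}
and different sets $A$ give different solutions.

If $c<0$, we may also take $A=\varnothing$. We keep the definition of $\beta$, and let $\alpha<\min_V\theta$ be a
constant so negative that $F(\alpha)=c-he^\alpha\leq0$. Then (\ref{f1}), (\ref{f2}) and the conclusion of
(\ref{f3}) still hold, and we get one more solution satisfying (\ref{label}). $\hfill\Box$

\section{The case $c>0$}\label{sec-pos}

{\it Proof of Theorem \ref{T1}.}

$(i)$ We shall show that exactly one of the $2^p$ zeros of $F_{s,c}$ is lost as $s\to0$.

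We first locate this zero. For $s>0$ let $L_s=-(1-s)\Delta+s$. Evaluating $L_s\xi$ at a vertex where $|\xi|$ is
largest, we see that $\|L_s\xi\|\geq s\|\xi\|$ for all $\xi\in\CC^V$. Thus $L_s$ is invertible, and
$$F_{s,c}(u)=L_s(u-T_s(u)),\qquad T_s(u)=-\frac cs+L_s^{-1}(he^u).$$
Choose $0<s_0\leq\min\{1,c\}$ such that $s^{-1}\|h\|e^{-c/(2s)}\leq1/2$ for $0<s\leq s_0$. For such $s$, on the
closed convex set
$$H_s=\left\{u\in\CC^V:\re u\leq-\frac c{2s}\ \hbox{ on }V\right\}$$
we have $\|T_s(u)+c/s\|\leq1/2$, and the derivative of $T_s$ has norm at most $1/2$. Since $c/(2s)\geq1/2$, the map
$T_s$ is a contraction of $H_s$ into itself. So $F_{s,c}$ has exactly one zero $z_s$ in $H_s$. This zero is real,
because $T_s$ preserves real functions. It has multiplicity one, because $L_s(I-T_s'(z_s))$ is invertible. Moreover
$\|z_s\|\to\infty$ as $s\to0$.

Let $Z_0$ be the set of zeros of $F_{0,c}$ in $\cS$. For $0<s\leq s_0$, let $Z_s$ be the set of zeros of $F_{s,c}$
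in $\cS$ other than $z_s$. We {\it claim} that the closure $\mathcal K$ of $\bigcup_{0\leq s\leq s_0}Z_s$ is a
compact subset of $\cS$. Suppose that $u_j\in Z_{s_j}$ and $\|u_j\|\to\infty$. Along a subsequence, Lemma
\ref{infinity} gives $s_ju_j\to-c$. For large $j$ we then have $s_j>0$ and $u_j\in H_{s_j}$, that is,
$u_j=z_{s_j}$. This contradiction shows that $\mathcal K$ is bounded. Since $c>0$, Lemma \ref{boundary} shows that
$\mathcal K$ does not meet $\partial\cS$. The claim follows.

Take $R$ so large that $U=\{u\in\cS:\|u\|<R\}$ contains $\mathcal K$. Then take $s_1\in(0,s_0]$ such that
$z_s\notin U$ for $0<s\leq s_1$. For $0\leq s\leq s_1$, the zero set of $F_{s,c}$ in $U$ is precisely $Z_s$. By
Lemmas \ref{degree} and \ref{count},
$$\cN(0,c)=\cN(s_1,c)-1=2^p-1.$$
Each solution contributes at least one to this sum, so there are at most $2^p-1$ solutions. As the sum is odd,
there is at least one.

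$(ii)$ We apply Lemma \ref{many} with the constants
$$\theta=\log\frac c{2\|h\|},\qquad K=\frac{3c}2,\qquad r=\log\frac{6\,\Vol\,\|h\|}{\min_P\mu h}>0.$$
Since $|h|e^\theta\leq c/2$, condition $(b)$ holds, and $F(\theta)\geq c/2>Dr$ by (\ref{large}). On $V\setminus P$
we have $F(\theta+r)\geq c>0$. On $P$ we have $\mu he^{\theta+r}\geq3c\,\Vol=2K\,\Vol$. Hence there are at least
$2^p-1$ solutions, and by $(i)$ there are no others. $\hfill\Box$

\section{The case $c=0$}\label{sec-zero}

{\it Proof of Theorem \ref{T2}.}

We {\it claim} that the zeros in $\cS$ of the maps $F_{0,c}$, $0\leq c\leq1$, lie in a compact subset of $\cS$.
Since $\overline h<0$, they have no limit point on $\partial\cS$, by Lemma \ref{boundary}. It remains to prove that
they are bounded.

Suppose that $u_j=a_j+ib_j\in\cS$, $F_{0,c_j}(u_j)=0$, $c_j\in[0,1]$ and $\|u_j\|\to\infty$. We may assume that
$c_j$ converges. Lemma \ref{infinity} with $s_j=0$ gives $c_j\to0$ and $e^{u_j}\to0$. Hence $\Delta u_j\to0$, and so
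\begin{equation}\label{flat}u_j-\overline{u_j}\to0.\end{equation}
Averaging the equation, we find
$$c_j=\overline{he^{u_j}}=e^{\overline{u_j}}\,(\overline h+o(1)).$$
For large $j$ the right side is not zero, so $c_j>0$. Since $\overline h<0$, a comparison of arguments gives
$\exp(i\,\overline{b_j})\to-1$. Now $|\overline{b_j}|<\pi$. After passing to a subsequence and conjugating if
necessary, we conclude from (\ref{flat}) that $b_j\to\pi$ on $V$.

The derivation of (\ref{sine}) used only the equation and $0\leq b_j<\pi$, so (\ref{sine}) holds here for large
$j$, with $\phi_j=\pi-b_j\to0$. We multiply it by $\exp(-\overline{a_j})$ and let $j\to\infty$. By (\ref{flat}),
the result is $\int_Vh\,d\mu\geq0$. This contradiction proves the claim.

By Lemma \ref{degree} and Theorem \ref{T1}, $\cN(0,0)=\cN(0,1)=2^p-1$. This number is odd, so the number of
solutions lies between $1$ and $2^p-1$. $\hfill\Box$

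\section{The case $c<0$}\label{sec-neg}

{\it Proof of Theorem \ref{T3}.} Consider the zeros in $\cS$ of the maps $F_{s,c}$, $0\leq s\leq1$. Since $c<0$,
they form a bounded set, by Lemma \ref{infinity}. Since $\overline h<0$, this set has no limit point on
$\partial\cS$, by Lemma \ref{boundary}. Lemmas \ref{degree} and \ref{count} give $\cN(0,c)=\cN(1,c)=2^p$.
$\hfill\Box$\\

All three upper bounds are now established, and we can show that they are attained.\\

{\it Proof of Theorem \ref{T4}.} Let $\psi=\tau_A$ with $A=\{x\in V:h(x)<0\}$. For $t>1$, put
$\widetilde h=he^{-t\psi}$. Then $\widetilde h=h$ on $V\setminus P$. On $P$ we have $0<\widetilde h\leq h$, and
$\widetilde h\to0$ as $t\to\infty$. So $\widetilde h$ has negative average for large $t$.

We apply Lemma \ref{many} to $\widetilde h$, with
$$\theta=t\psi,\qquad r=2\log t,\qquad K=2t.$$
Note that $\widetilde he^\theta=h$. On $P$ we have $F(\theta)=t+c-h$, which exceeds $2D\log t$ for large $t$. The
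function $F(\theta+r)=-t\Delta\psi+c-t^2h$ equals $t+c$ where $h=0$, and tends to $+\infty$ where $h<0$. Thus $(a)$
holds for large $t$. Since $-\Delta\psi\leq1$ by (\ref{tau}), condition $(b)$ holds when $t\geq c+\|h\|$. Condition
$(c)$ reads $t^2\mu h\geq4t\,\Vol$ on $P$, and also holds for large $t$. The lower bounds of Lemma \ref{many} agree
with the upper bounds of Theorems \ref{T1}-\ref{T3}, and the theorem follows. $\hfill\Box$\\

We turn to the critical constant. Two known results will be used.

(A) If $c<0$ and some real function $u_+$ satisfies $F_{0,c}(u_+)\geq0$ on $V$, then (\ref{KW}) has a solution
\cite[Section 6]{GLY}.

(B) If $\overline h<0<\max_Vh$, then $c_-(h)>-\infty$, and (\ref{KW}) has at least one solution for $c=c_-(h)$ and
at least two for $c_-(h)<c<0$; see \cite{Ge} and \cite[Section 2]{SW}.

The following identity gives one obstruction to solvability for each positive function $\phi$. For $\phi\equiv1$
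and $c<0$, it yields the necessary condition $\overline h<0$.

\begin{lemma}\label{identity}
Let $u$ be a solution of (\ref{KW}), let $\phi>0$, and put $\eta=v_\phi-u$. Then
$$\int_Vh\phi e^{v_\phi}d\mu=(c-c_\phi)\int_V\phi e^\eta d\mu-\int_V\phi\,(\Delta e^\eta-e^\eta\Delta\eta)\,d\mu.$$
Consequently, if $\int_Vh\phi e^{v_\phi}d\mu\geq0$, then $c\geq c_\phi$, and equality forces $u-v_\phi$ to be
constant.
\end{lemma}

{\it Proof.} By (\ref{KW}) and the definition of $v_\phi$,
$$he^{v_\phi}=e^\eta(c-\Delta u)=e^\eta\left(c-c_\phi-\frac{\Delta\phi}\phi+\Delta\eta\right).$$
Multiply by $\phi$, integrate, and use $\int_Ve^\eta\Delta\phi\,d\mu=\int_V\phi\Delta e^\eta d\mu$. The last
assertion follows from (\ref{convex}). $\hfill\Box$\\

{\it Proof of Theorem \ref{T5}.} Write $c_-=c_-(h)$. By (B) there is a solution $u_*$ for $c=c_-$.

$(i)$ Lemma \ref{identity}, applied to $u_*$, shows that $c_\phi\leq c_-$ for every $\phi$ admitted in
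(\ref{formula}). We now find a function for which equality holds. Let $L=-\Delta-he^{u_*}$. This operator is
self-adjoint in $L^2(V,\mu)$. By the Perron-Frobenius theorem, its least eigenvalue $\lambda$ is simple and has an
eigenfunction $\phi>0$. We normalize it by $\int_V\phi^2d\mu=1$.

We {\it claim} that $\lambda=0$. Otherwise
$$F_{0,c_-}(u_*+t\phi)=t\lambda\phi+O(t^2)$$
is strictly positive on $V$ for some small $t$ with the sign of $\lambda$. By (A), the equation (\ref{KW}) is then
solvable for some $c<c_-$, which is impossible. Hence $\lambda=0$, that is,
\begin{equation}\label{ground}he^{u_*}\phi=-\Delta\phi.\end{equation}
It follows that $\Delta u_*=c_-+\Delta\phi/\phi$. So $c_\phi=c_-$, and $u_*-v_\phi$ is constant. Integrating
(\ref{ground}), we get $\int_Vh\phi e^{v_\phi}d\mu=0$. This proves (\ref{formula}).

$(ii)$ Let $u$ be any solution for $c=c_-$. By Lemma \ref{identity} with the function $\phi$ just found, $u-v_\phi$
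is constant, and hence so is $u-u_*$. The equation now gives $he^u=he^{u_*}$. As $h\not\equiv0$, we have $u=u_*$.

$(iii)$ Consider the smooth map of $\R^V\times\R$ into itself given by
$$\Phi(u,c)=\left(F_{0,c}(u),\ \int_V(u-u_*)\phi\,d\mu\right).$$
Its derivative at $(u_*,c_-)$ sends $(\xi,\gamma)$ to $(L\xi+\gamma,\int_V\xi\phi\,d\mu)$. If this vanishes, then
pairing the first component with $\phi$ gives $\gamma=0$; so $\xi$ is a multiple of $\phi$, and then $\xi=0$. By
the inverse function theorem, the pairs $(u,c)$ near $(u_*,c_-)$ that satisfy (\ref{KW}) form a smooth curve
$(u(t),c(t))=\Phi^{-1}(0,t)$, with $u'(0)=\phi$ and $c'(0)=0$. A second differentiation gives
$Lu''(0)+c''(0)=he^{u_*}\phi^2$. Pairing with $\phi$ and using (\ref{ground}), we obtain
$$c''(0)\int_V\phi\,d\mu=-\int_V\phi^2\Delta\phi\,d\mu=\int_V\Gamma(\phi^2,\phi)\,d\mu>0,$$
because $\phi$ is positive and, by (\ref{ground}), not constant. So for $c>c_-$ close to $c_-$, there are exactly two
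solutions in a fixed small neighbourhood of $u_*$. On the other hand, any sequence of solutions with $c_j\to c_-$
is bounded by Lemma \ref{infinity}, and so converges to $u_*$ by $(ii)$. Hence there are no further solutions when
$c$ is close to $c_-$.

Finally, if $p=1$ and $c_-<c<0$, there are at least two solutions by (B), and at most two by Theorem \ref{T3}.
$\hfill\Box$

\section{Some extensions}\label{sec-ext}

We first consider the Dirichlet problem
\begin{equation}\label{Dir}
\Delta u=f-he^u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }V\setminus\Omega,
\end{equation}
where $\Omega$ is a nonempty proper subset of $V$ and $f,h:\Omega\to\R$. It includes the standard finite difference
scheme for the Gelfand equation $-\Delta u=\lambda e^u$ in any dimension. For $h\leq0$, uniqueness was proved by
Pinamonti-Stefani \cite{PS}.

\begin{theorem}\label{T6}
Let $h$ be positive at exactly $p$ vertices of $\Omega$. Counted with multiplicity, (\ref{Dir}) has exactly $2^p$
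complex solutions in $\cS$. In particular it has at most $2^p$ real solutions.
\end{theorem}

{\it Proof.} Identify $\CC^\Omega$ with the functions on $V$ that vanish outside $\Omega$. Choose $c$ as in the
proof of Lemma \ref{count}, and consider the maps of $\CC^\Omega$ into itself given by
$$u\mapsto\big((1-s)(f-\Delta u)+s(u+c)-he^u\big)\big|_\Omega,\qquad0\leq s\leq1.$$
Suppose that a sequence of their zeros in $\cS$ is unbounded. The argument of Lemma \ref{infinity} then gives a real
function $v$ which vanishes outside $\Omega$, has $\|v\|=1$, and satisfies (\ref{energy}). This is impossible.
Suppose that a sequence of zeros tends to a point $u\in\partial\cS$. The first step in the proof of Lemma
\ref{boundary} then gives $\im u\equiv\pi$ or $\im u\equiv-\pi$ on $V$, whereas $u=0$ outside $\Omega$. Thus Lemma
\ref{degree} applies. For $s=1$ the system is (\ref{scalar}), $x\in\Omega$, and has $2^p$ zeros, all of multiplicity
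one. $\hfill\Box$\\

Secondly, we consider a Gaussian mixture
$$\rho(\xi)=\sum_{i=1}^na_ie^{-|\xi-q_i|^2/2},\qquad a_i>0.$$
Wang \cite{Wa} recently proved, by means of Ax's theorem in transcendence theory, that $\rho$ has finitely many
critical points; see also \cite{AR,Ok}. General bounds for the number of nondegenerate critical points are given in
\cite{Ng}. The regular simplex with equal weights was analysed in \cite{EFR}, and the maximal number of local
maxima for $n=3$ was found in \cite{OK}. Theorem \ref{T1} gives the optimal bound on the number of critical points
for a class of mixtures with any number of components.

\begin{theorem}\label{T7}
Let $n\geq3$, and let $q_1,\dots,q_n\in\R^{n-1}$ be the vertices of a nondegenerate simplex with no obtuse dihedral
angle. Then, for all weights $a_i>0$, the function $\rho$ has at most $2^n-1$ critical points. Equality holds for
a sufficiently large regular simplex with equal weights.
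\end{theorem}

{\it Proof.} We use Fiedler's correspondence between such simplices and weighted graphs \cite{Fi}. Assume that
$\sum_iq_i=0$, and write the barycentric coordinates as $\lambda_i(\xi)=1/n+g_i\cdot\xi$. Then
$$\sum_ig_i=0,\qquad g_i\cdot q_j=\delta_{ij}-\frac1n,\qquad\sum_j(\xi\cdot q_j)g_j=\xi.$$
The hypothesis on the angles says that $w_{ij}=-g_i\cdot g_j\geq0$ for $i\neq j$. On $V=\{1,\dots,n\}$, take
$\mu\equiv1$ and join $i$ to $j$ when $w_{ij}>0$. Then $-\Delta$ is the Gram matrix $(g_i\cdot g_j)$. It has rank
$n-1$, so the graph is connected.

Put $h(i)=a_ie^{-|q_i|^2/2}$ and $Z(\xi)=\sum_ih(i)e^{\xi\cdot q_i}$. A point $\xi$ is critical for $\rho$ if and
only if
\begin{equation}\label{crit}\lambda_i(\xi)=\frac{h(i)e^{\xi\cdot q_i}}{Z(\xi)}\qquad(1\leq i\leq n).\end{equation}
Given such a point, let $u(i)=\xi\cdot q_i-\log Z(\xi)$. Then $\xi=\sum_ju(j)g_j$, and (\ref{crit}) becomes
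$\Delta u=1/n-he^u$. Conversely, let $u$ solve this equation, and put $\xi=\sum_ju(j)g_j$. Then
$\xi\cdot q_i=u(i)-\overline u$ and $\lambda_i(\xi)=h(i)e^{u(i)}$. Summing over $i$ gives
$Z(\xi)=e^{-\overline u}$, so (\ref{crit}) holds and $u(i)=\xi\cdot q_i-\log Z(\xi)$. Hence the critical points are
in bijection with the solutions of (\ref{KW}) for $c=1/n$, and Theorem \ref{T1} $(i)$ gives the bound.

For a regular simplex with equal weights, $h$ is constant and (\ref{large}) reads $1/n>2D\log(6n)$. Dilating the
simplex by a factor $t$ divides $D$ by $t^2$, so this inequality holds for large $t$. $\hfill\Box$

\end{document}
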